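\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}
\parskip \smallskipamount

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\qP}{\mathrm{P}}
\newcommand{\qE}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}^{\mathrm{abs}}}
\newcommand{\ttrap}{t_{\mathrm{trap}}}
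\newcommand{\Vnice}{V_{\mathrm{nice}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Random walk on the small-world network model in all dimensions:\\ mixing time and limit profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join each pair of vertices $x,y$ of the torus $\Z_n^d$ by an extra edge with probability proportional to $|x-y|^{-d}$, so that a vertex gains one edge on average. Baran, Hermon, \v{S}arkovi\'c, Sly and Sousi proved that simple random walk on this graph mixes in time of order $\log n$ when $d\ge3$. We settle the remaining dimensions. The order is $(\log n)^2$ for $d=1$ and $\log n$ for $d=2$, and the latter disproves a conjecture of Dyer, Galanis, Goldberg, Jerrum and Vigoda. We also find the limit of the total variation distance at time $s\log n$, from a typical vertex for every $d$ and from the worst vertex for $d\ge3$. It equals $1$ up to an entropic time, and then jumps to the distance from equilibrium of an explicit L\'evy process on the continuous torus. For $d\ge3$ this determines the mixing time up to a factor $1+o(1)$. The constant in front of $\log n$ is asymptotic to $2\pi^{-2}d(\log d)^3$ as $d\to\infty$.
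\end{abstract}

\section{Introduction}

The small-world networks of Watts and Strogatz~\cite{WS} and Kleinberg~\cite{Kleinberg} combine a lattice with a sparse set of random shortcuts. We consider the undirected version due to Dyer et al.~\cite{DGGJV}, at the critical exponent, where every length scale receives the same share of the shortcuts.

\begin{definition}\label{def:model}
Let $V=\Z_n^d$ and let $|x-y|$ be the graph distance in the nearest-neighbour torus. The \emph{small-world graph} $G$ is the multigraph on $V$ with two kinds of edges. The \emph{lattice edges} are the edges of the torus. In addition, each pair $\{x,y\}$ of distinct vertices independently carries an \emph{added edge} with probability $p_{x,y}=Z_n|x-y|^{-d}$, where $Z_n$ is determined by $\sum_{y\ne x}p_{x,y}=1$.
\end{definition}

For $d=2$, Dyer et al.~\cite{DGGJV} proved that the mixing time lies between constant multiples of $\log n$ and $(\log n)^4$, and they conjectured that its order is $(\log n)^2$. For $d\ge3$, Baran, Hermon, \v{S}arkovi\'c, Sly and Sousi~\cite{BHSSS} showed that the mixing time and the relaxation time both have order $\log n$. Their proof uses the transience of $\Z^d$. They left $d\in\{1,2\}$ open, and named as the main obstacle the time that the walk needs to reach a typical vertex from the worst one.

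\begin{definition}
Let $P$ be the transition matrix of simple random walk on $G$ and let $\pi$ be its invariant distribution. We write
\[
D_t(x):=\dtv\big(P^t(x,\cdot),\pi\big),\qquad \tmix(\theta):=\inf\Big\{t:\ \max_xD_t(x)\le\theta\Big\},\qquad \trel:=\frac1{1-\lambda^*},
\]
where $\lambda^*$ is the largest modulus of an eigenvalue of $P$ other than $1$. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$.
\end{definition}

Our first result gives the order of the mixing time in every dimension.

\begin{maintheorem}\label{thm:order}
Let $d\ge1$ and $\theta\in(0,1)$. Put $t_n=(\log n)^2$ if $d=1$ and $t_n=\log n$ if $d\ge2$. There are positive constants $c,C$ depending on $d$, and $c(\theta),C(\theta)$ depending on $d$ and $\theta$, such that whp
\[
c(\theta)\,t_n\le\tmix(\theta)\le C(\theta)\,t_n\qquad\text{and}\qquad c\,t_n\le\trel\le C\,t_n .
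\]
In particular, there is no cutoff in any dimension.
\end{maintheorem}

Our second result identifies the whole profile of convergence. It involves a microscopic and a macroscopic limit object.

\begin{definition}\label{def:T}
Start from a copy of $\Z^d$ rooted at its origin $o$. Attach to each vertex an independent Poisson$(1)$ number of \emph{long-range edges}, each ending at the origin of a new copy of $\Z^d$, and repeat this in every new copy. The resulting graph $T$ is the \emph{limiting quasi-tree}. Let $\bP_T$ be the joint law of $T$ and of a simple random walk $X$ from $o$, biased by $\deg(o)/(2d+1)$. Let $R,R'$ be independent copies of the effective resistance from $o$ to infinity in the unbiased graph $T$. The \emph{entropy}, the \emph{speed} and the \emph{entropic time} are
\[
\h:=\lim_{m\to\infty}\frac1m\bE_T\big[-\log P_T^m(o,X_m)\big],\qquad \nu:=\frac1{2d+1}\,\EE\Big[\frac1{1+R+R'}\Big],\qquad s_*:=\frac d\h ,
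\]
where $P_T$ is the transition matrix on $T$. We check in Section~\ref{sec:T} that $\h,\nu\in(0,\infty)$.
\end{definition}

\begin{definition}\label{def:levy}
Identify $\T^d=(\mathbb R/\Z)^d$ with $[-\frac12,\frac12)^d$, write $|u|$ for the $\ell^1$ norm, and let $c_d=(d-1)!/2^d$. Let $Y$ be the pure-jump L\'evy process on $\T^d$ started from $0$ with L\'evy measure $\nu c_d|u|^{-d}\,du$. Thus, for $\xi\in\Z^d$,
\[
\EE\big[e^{2\pi i\xi\cdot Y_s}\big]=e^{-s\psi(\xi)},\qquad \psi(\xi):=\nu c_d\int_{\T^d}\frac{1-\cos(2\pi\xi\cdot u)}{|u|^d}\,du .
\]
Let $\Psi(s)$ be the total variation distance between the law of $Y_s$ and the uniform law on $\T^d$, and let $\psi_*:=\min_{\xi\ne0}\psi(\xi)$.
\end{definition}

\begin{maintheorem}\label{thm:profile}
Let $d\ge1$ and let $t=t(n)$ satisfy $t/\log n\to s\in(0,\infty)\setminus\{s_*\}$. Then, in probability,
\begin{equation}\label{eq:profile}
D_t(0)\ \longrightarrow\ \begin{cases}1&\text{if }s<s_*,\\ \Psi(s)&\text{if }s>s_*.\end{cases}
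\end{equation}
If $d\ge3$, then $\max_xD_t(x)$ has the same limit, and for every $\theta\in(0,1)$ we have, in probability,
\[
\frac{\tmix(\theta)}{\log n}\longrightarrow m_d(\theta):=\max\{s_*,\Psi^{-1}(\theta)\},\qquad \frac{\trel}{\log n}\longrightarrow\frac1{\psi_*}.
\]
\end{maintheorem}

It was predicted in~\cite{BHSSS} that the mixing time depends on the dimension as $d^2\log n$. The true dependence is different.

\begin{maintheorem}\label{thm:dimension}
For every $\theta\in(0,1)$ we have $m_d(\theta)\sim\dfrac2{\pi^2}\,d(\log d)^3$ as $d\to\infty$.
\end{maintheorem}

\begin{remark}
The conjecture in~\cite{DGGJV} concerns the lazy walk, in a model where lattice neighbours receive no added edge. Our proofs apply to that model word for word, because they never use a lower bound on $p_{x,y}$ for $|x-y|=1$. The lazy walk at time $t$ is the simple walk at an independent $\mathrm{Bin}(t,\frac12)$ time, so our upper bounds on the order of the mixing time pass to it. Together with the lower bound in~\cite{DGGJV}, this shows that the order in their setting is $\log n$.
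\end{remark}

\begin{remark}
By translation invariance, \eqref{eq:profile} describes all but a vanishing fraction of the starting points. It shows that cutoff fails from a single typical vertex. In~\cite{BHSSS} this was shown for $d\ge3$ and an initial law spread over half of the torus.
\end{remark}

\begin{remark}
For $d\le2$ we determine only the order of the worst-case mixing time, and not its constant. We also do not study the shape of the jump at $s_*$.
\end{remark}

\subsection{Relation to previous work}

The closest work is~\cite{BHSSS}. From it we take the plan of treating typical starting points first, and the device of using only the sufficiently long added edges as the edges of a quasi-tree. Quasi-trees were introduced by Hermon, Sly and Sousi~\cite{HSS}. We use no result of~\cite{BHSSS}, so we also obtain a new proof of its main theorem. The method of~\cite{BHSSS} has since been applied to the randomly twisted hypercube~\cite{BS}, and the mixing time of long-range percolation in the diffusive regime was found in~\cite{MS}.

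Mixing at an entropic time is familiar from sparse random graphs~\cite{BLPS,BenHamouSalez,HSS}, where it comes with cutoff. Profiles that jump and then decay continuously have been found for dynamic random graphs and for directed block models, when a parameter is tuned critically~\cite{AGHH,CQ,BPQ}. Here the continuous part comes from the geometry of the torus. For a cycle with uniformly placed shortcuts, the order $(\log n)^2$ is due to Durrett (lower bound) and Addario-Berry and Lei (upper bound), see~\cite{AL}.

Several of our tools have a history. Isoperimetry of connected sets was used to bound mixing times in~\cite{FR,AL,DGGJV}, and our count of connected sets with small boundary follows an idea of Krivelevich, Reichman and Samotij~\cite{KRS}. Estimating Green functions through their connected level sets is classical, see for instance~\cite{BK,DR}. Our lower bound on entropy is a finite analogue of Kaimanovich's ray criterion~\cite{Kai}, in the setting of stationary random graphs~\cite{BC}.

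\subsection{Overview of the proof}

As explained in~\cite{BHSSS}, summing inverse bottleneck ratios over all scales loses a factor $\log\log n$ in this model. We therefore use isoperimetry only for sets of polylogarithmic size. It gives a uniform form of transience in every dimension, and it bounds the time spent in traps. The delicate case is $d=2$. A connected set of $O(\log n)$ vertices has at most $O(\log n/\log\log n)$ surplus added edges, and the lattice contributes a resistance $O(\log\log n)$. The product of these two quantities is just small enough.

From a typical vertex we proceed in three steps. First we show that entropy grows at rate $\h$ until time $s_*\log n$. The reason is that, before this time, two walks with the same endpoints are separated from their start by the same long edges. Hence the endpoint almost determines the earlier positions. This needs a coupling of only two walks with a quasi-tree, and no exploration of a large neighbourhood. Next, a first moment computation over one edge of macroscopic length shows that after time $s_*\log n$ the density of the walk is uniformly integrable. Finally, a further $\eps\log n$ steps turn any bounded density into one that is nearly continuous on the scale of the torus. The limit is then identified by its Fourier coefficients.

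For the worst starting point, we grow a small set around it until the exit distribution has small atoms. The pairs that do not meet this set are still unexplored, and a concentration inequality shows that a fixed proportion of the mass soon reaches typical vertices.

\subsection{Notation}

We write $N=n^d$ and $L=\log n$. Positive constants $c,C$ may change from line to line. They may depend on $d$ and on parameters that have been fixed, but not on $n$, which is always assumed large. We write $a\asymp b$ if $cb\le a\le Cb$.

For $S\subseteq V$, let $\vol(S)$ be the sum of the degrees in $S$, let $e(S)$ be the number of edges inside $S$, and let $\partial S$ be the set of edges leaving $S$. Let $\partial_0S$ be the set of lattice edges in $\partial S$. `Connected' means connected in $G$, and $\Delta$ is the maximal degree. The $\ell^1$ sphere of radius $r$ in $\Z^d$ has $r^{d-1}/c_d+O(r^{d-2})$ points, so
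\begin{equation}\label{eq:p}
Z_n\sim\frac{c_d}L,\qquad \sum_{0<|y|\le r}p_{0,y}=\frac{\log r+O(1)}L\quad(1\le r\le n),\qquad \sum_{y\in S\setminus\{x\}}p_{x,y}\le \frac{C\log(2|S|)}L .
\end{equation}
By reversibility,
\begin{equation}\label{eq:rev}
\sum_xP^j(x,y)\le\deg(y)\qquad\text{for all }j\ge0\text{ and }y\in V .
\end{equation}

The law of $G$ is $\PP$. Given $G$, the law of the walk $X$ from $x$ is $\qP_x$, and $\tau_A$ is the hitting time of $A$. \emph{Step $i$} is the edge crossed from $X_i$ to $X_{i+1}$. The \emph{stationary annealed law} $\bP$ is obtained by choosing $X_0$ uniformly, biasing $(G,X_0)$ by $\deg(X_0)/(2d+1)$, and running independent walks forwards and backwards in time from $X_0$. Under $\bP$, given $G$, the walk $(X_i)_{i\in\Z}$ is stationary and reversible. The bias is at least $\frac12$, so an event of vanishing $\bP$-probability also has vanishing probability without the bias.

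\subsection{The structure of the proof}

Put
\[
\ttrap:=L^2\ \text{ if }d=1,\qquad \ttrap:=L\ \text{ if }d=2,\qquad \ttrap:=L/\log L\ \text{ if }d\ge3 .
\]
Theorems~\ref{thm:order} and~\ref{thm:profile} are consequences of four statements.

\begin{proposition}\label{prop:typical}
The convergence \eqref{eq:profile} holds for every $d\ge1$. It also holds for $D_t(X_0)$ under $\bP$.
\end{proposition}

\begin{proposition}\label{prop:hit}
Fix $s>s_*$ and $\eps>0$, and let $\Vnice:=\{y:D_{\lfloor sL\rfloor}(y)\le\Psi(s)+\eps\}$. Then whp $\max_x\qE_x[\tau_{\Vnice}]\le C\ttrap$.
\end{proposition}

\begin{lemma}\label{lem:lower}
For every $d\ge1$ and $\eps>0$, whp $\trel\ge(1-\eps)L/\psi_*$. If $d=1$ and $\theta\in(0,1)$, then whp $\trel\ge cL^2$ and $\tmix(\theta)\ge c(1-\theta)L^2$.
\end{lemma}

\begin{lemma}\label{lem:Psi}
For $s>0$ the variable $Y_s$ has a density $q_s$. The function $\Psi$ is a continuous decreasing bijection from $(0,\infty)$ to $(0,1)$. Moreover $\psi_*>0$, and $\Psi(s)\le Ce^{-s\psi_*}$ for all $s>0$.
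\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:order} and~\ref{thm:profile}]
Fix $s'>s_*$ and $\eps>0$. The distance $D_t(y)$ is non-increasing in $t$. By Proposition~\ref{prop:hit} and the strong Markov property, whp
\begin{equation}\label{eq:worst}
\max_xD_{\lfloor s'L\rfloor+j}(x)\le\Psi(s')+\eps+C\ttrap/j\qquad\text{for all }j\ge1 .
\end{equation}
Take $s'$ large, $\eps$ small and $j$ a large multiple of $\ttrap$. This gives $\tmix(\theta)\le C(\theta)t_n$. The lower bounds in Theorem~\ref{thm:order} come from Proposition~\ref{prop:typical} with $s<s_*$ and from Lemma~\ref{lem:lower}. Recall from~\cite[Section 12.2]{LP} that
\begin{equation}\label{eq:spectral}
(\lambda^*)^t\le2\max_xD_t(x),\qquad\text{and hence}\qquad \tmix(\theta)\ge(\trel-1)\log\frac1{2\theta}.
\end{equation}
This gives $\trel\le Ct_n$. It also shows that whp $\tmix(\theta)\ge2\tmix(\frac12)$ for a small fixed $\theta$, which excludes cutoff.

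Now let $d\ge3$, so that $\ttrap=o(L)$, and let $t/L\to s>s_*$. By \eqref{eq:worst}, whp $\max_xD_t(x)\le\Psi(s')+2\eps$ for any fixed $s'\in(s_*,s)$. Since $\Psi$ is continuous and $D_t(0)\le\max_xD_t(x)\le1$, the maximum has the limit \eqref{eq:profile}. The limit of $\tmix(\theta)/L$ follows because $\Psi$ is strictly decreasing. Finally, \eqref{eq:spectral} and Lemma~\ref{lem:Psi} give $-L\log\lambda^*\ge\psi_*-C/s$ whp, for every $s>s_*$ and with $C$ independent of $s$. Together with Lemma~\ref{lem:lower}, this gives the limit of $\trel/L$.
\end{proof}

\subsection{Organisation}

Section~\ref{sec:prelim} contains the estimates on connected sets, exit times and returns. In Section~\ref{sec:T} we derive laws of large numbers from the local limit $T$. Proposition~\ref{prop:typical} is proved in Section~\ref{sec:typical} and Proposition~\ref{prop:hit} in Section~\ref{sec:hit}. Section~\ref{sec:conclusion} proves Lemmas~\ref{lem:lower} and~\ref{lem:Psi} and Theorem~\ref{thm:dimension}.

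\section{Some preliminary estimates}\label{sec:prelim}

\subsection{Degrees and concentration}

A vertex has at least $k$ added edges with probability at most $1/k!$. So its degree has bounded moments of every order, $\Delta\le L$ whp, and $\|\Delta\|_{L^q(\PP)}\le C(L+q)$ for $q\ge1$.

Fix a partition of $V$ into \emph{boxes} whose sides lie between $n^{7/8}$ and $2n^{7/8}$. There are at most $N^{1/8}$ boxes, and $\vol(Q)$ has variance $O(|Q|)$. By Chebyshev's inequality, whp, uniformly over the boxes $Q$,
\begin{equation}\label{eq:equi}
\vol(Q)=(2d+1+o(1))|Q|\qquad\text{and}\qquad\pi(Q)=(1+o(1))|Q|/N .
\end{equation}

\begin{lemma}\label{lem:conc}
Let $\mu$ be a probability measure on $V$ with atoms at most $1/K$, let $t\le L^2$, and put $w(u)=\qP_\mu(\tau_u\le t)$. Let $\Phi$ be a function of $G$. Suppose that, in every realisation, adding or removing an added edge $\{u,v\}$ changes $\Phi$ by at most $C\Delta(w(u)+w(v)+1/N)$. Then for $q\ge2$,
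\[
\|\Phi-\EE\Phi\|_{L^q(\PP)}\le C'\sqrt q\,L^2K^{-1/2}\,\|\Delta^2\|_{L^q(\PP)} .
\]
The same holds if $\PP$ is conditioned on the states of any fixed family of pairs.
\end{lemma}

\begin{proof}
Let $\Phi^e$ be the value of $\Phi$ after the pair $e$ is resampled, and let $\Sigma=\sum_e\EE[(\Phi-\Phi^e)^2\mid G]$. The moment inequality of Boucheron, Bousquet, Lugosi and Massart~\cite[Theorem 2]{BBLM} holds for any function of independent variables. It gives $\|\Phi-\EE\Phi\|_q\le C\sqrt q\,\|\sqrt\Sigma\|_q$ for $q\ge2$, with an absolute constant $C$.

Resampling changes the state of $e$ with probability at most $\one_{e\in G}+p_e$, and these numbers sum to at most $\Delta+1$ over the pairs containing a given vertex. We have $\sum_uw(u)\le t+1$, and $w(u)\le(t+1)\Delta/K$ by \eqref{eq:rev}. As $K\le N$, it follows that
\[
\Sigma\le C\Delta^3\sum_u\big(w(u)^2+N^{-2}\big)\le C\Delta^4L^4/K.\qedhere
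\]
\end{proof}

\subsection{Bounds on connected sets}

Let $M=\lceil L^{15}\rceil$ and $\ell_0=64dL$. Let $\mathcal C$ be the family of non-empty connected sets with at most $M$ vertices. Since $M<n$, a set of at most $M$ vertices contains no full coordinate line of the torus. Hence the Loomis--Whitney inequality gives
\begin{equation}\label{eq:LW}
|\partial_0S|\ge|S|^{1-1/d}\qquad\text{whenever }1\le|S|\le M .
\end{equation}

\begin{lemma}\label{lem:sets}
There is a constant $C_0$ such that whp every $S\in\mathcal C$ satisfies the following.
\begin{enumerate}[(i)]
\item $\vol(S)\le C_0(|S|+L)$.
\item If $|S|\le\ell_0$, then $e(S)\le C_0(|S|+L/\log L)$.
\item If $|S|\ge\ell_0$, then $\vol(S)\le C_0|\partial S|$.
\end{enumerate}
Moreover, for a given vertex $x$, the variable $\kappa(x):=\max\{\vol(S)/|\partial S|:x\in S\in\mathcal C\}$ is tight as $n\to\infty$.
\end{lemma}

\begin{proof}
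Fix $x$ and $k\le M$, and let $\mathcal C_{x,k}$ be the family of connected sets of size $k$ containing $x$. There are at most $4^k$ plane trees with $k$ vertices, and the mean degree is $2d+1$. So the expected number of $k$-vertex subtrees of $G$ containing $x$ is at most $(8d+4)^k$.

Condition on the presence of one such tree, with vertex set $S$. The other added edges meeting $S$ are independent, and their number $J$ satisfies $\EE e^J\le e^{2k}$. Since $\vol(S)\le(2d+2)k+2J$, we get
\begin{equation}\label{eq:voltail}
\PP\big(\exists S\in\mathcal C_{x,k}:\vol(S)\ge Ck+2u\big)\le e^{-k-u}\qquad(u\ge0).
\end{equation}
Taking $u=2dL$ and summing over $x$ and $k$ proves (i).

If $k\le\ell_0$, then by \eqref{eq:p} the number of other added edges \emph{inside} $S$ has mean at most $C\log L$. It is at least $m=\lceil C'L/\log L\rceil$ with probability at most $(Ce\log L/m)^m\le e^{-C'L/2}$. For large $C'$ this outweighs the factor $N\ell_0(8d+4)^{\ell_0}$ in the union bound. At most $(d+1)k$ edges inside $S$ are lattice edges or tree edges, so (ii) follows.

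Next we show that, for a small constant $\delta\in(0,\frac14)$,
\begin{equation}\label{eq:bdrytail}
\PP\big(\exists S\in\mathcal C_{x,k}:|\partial S|\le\delta k\big)\le e^{-k/32}.
\end{equation}
Such a set $S$ has at most $\delta k$ components in the lattice. They are joined into a tree by a set $E$ of fewer than $\delta k$ added edges, which we orient away from the component of $x$. Explore $S$ breadth first from $x$, along lattice edges and edges of $E$. At each vertex, record $2d$ bits saying which lattice neighbours lie outside $S$, the number of edges of $E$ that start there, and the endpoints of those edges. These data determine $(S,E)$. The bits and the numbers can be chosen in at most
\[
\binom{k+\lfloor\delta k\rfloor}{k}\sum_{i\le\delta k}\binom{2dk}i\le e^{k/32}
\]
ways, if $\delta$ is small. For each choice, the sum of $\prod_{e\in E}p_e$ over the endpoints is at most $1$. The number of added edges from $S$ to $V\setminus S$ is independent of the pairs inside $S$, and its mean is at least $k/2$ by \eqref{eq:p}. By the Chernoff bound it is at most $k/4$ with probability at most $e^{-k/16}$. This proves \eqref{eq:bdrytail}.

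Summing \eqref{eq:bdrytail} over $x$ and $k\ge\ell_0$, and using (i), gives (iii). For tightness, fix $k_0$. Apply \eqref{eq:voltail} with $u=k_0$ to all $k$, and \eqref{eq:bdrytail} to $k\ge k_0$. Since $|\partial S|\ge1$ always, $\kappa(x)\le Ck_0$ with probability at least $1-Ce^{-k_0/32}$.
\end{proof}

\subsection{Exit times and late returns}

\begin{lemma}\label{lem:level}
Let $x\in V$ and let $g:V\to[0,\infty)$ satisfy $\deg(y)(g-Pg)(y)\le\one_{y=x}$ whenever $g(y)>0$. Put $S_r=\{g>r\}$, and let $I\subseteq(0,\infty)$ be an interval on which $1\le|S_r|\le M$. Then $x\in S_r\in\mathcal C$ for all $r\in I$, and
\[
\int_I|\partial S_r|^2\,dr\le\max_{r\in I}\vol(S_r),\qquad\int_I|\partial_0S_r|^2\,dr\le2d\max_{r\in I}|S_r| .
\]
\end{lemma}

\begin{proof}
Write $\nabla_e$ for the absolute difference of $g$ across an edge $e$. If $S$ is a component of $S_r$, then
\[
0<\sum_{e\in\partial S}\nabla_e=\sum_{y\in S}\deg(y)(g-Pg)(y)\le\one_{x\in S}.
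\]
So $S_r$ is connected, it contains $x$, and $\sum_{e\in\partial S_r}\nabla_e\le1$. By Cauchy--Schwarz, $|\partial S_r|^2\le\sum_{e\in\partial S_r}1/\nabla_e$. An edge $e$ belongs to $\partial S_r$ for a set of $r$ of length $\nabla_e$. Hence the first integral is at most the number of edges meeting the largest of the sets $S_r$, $r\in I$. The same argument applied to lattice edges gives the second bound.
\end{proof}

\begin{proposition}\label{prop:exit}
If (i)--(iii) of Lemma~\ref{lem:sets} hold, then $\qE_x[\tau_{V\setminus U}]\le C\ttrap$ for every $U\subseteq V$ with $|U|\le M$ and every $x\in U$.
\end{proposition}

\begin{proof}
Let $\deg(y)g(y)$ be the expected number of visits to $y$ before $\tau_{V\setminus U}$. By reversibility, Lemma~\ref{lem:level} applies to $g$. Also
\[
\qE_x[\tau_{V\setminus U}]=\int_0^\infty\vol(S_r)\,dr .
\]
Consider the levels with $|S_r|\ge\ell_0$ and $2^j\le\vol(S_r)<2^{j+1}$. By (iii) and Lemma~\ref{lem:level} they form an interval of length at most $C2^{-j}$, so they contribute $O(1)$. By (i), there are $O(\log L)$ relevant values of $j$.

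It remains to treat $I=\{r>0:1\le|S_r|<\ell_0\}$. By \eqref{eq:LW} and Lemma~\ref{lem:level}, the levels with $2^j\le|S_r|<2^{j+1}$ form an interval of length at most $C2^{j(2/d-1)}$. Summing over $j$ gives
\[
\int_I|S_r|\,dr\le CL^{2/d},\qquad |I|\le\begin{cases}CL&\text{if }d=1,\\ C\log L&\text{if }d=2,\\ C&\text{if }d\ge3.\end{cases}
\]
By (i) and Lemma~\ref{lem:level} we also have $\int_I|\partial S_r|^2dr\le CL$. Now use $\vol(S)=2e(S)+|\partial S|$, property (ii) and Cauchy--Schwarz:
\[
\int_I\vol(S_r)\,dr\le C\Big(L^{2/d}+\frac{L}{\log L}\,|I|+\sqrt{L|I|}\Big)\le C\ttrap.\qedhere
\]
\end{proof}

The next estimate takes over the role played in~\cite{BHSSS} by the transience of $\Z^d$.

\begin{proposition}\label{prop:return}
We have $\displaystyle\lim_{k\to\infty}\limsup_{n\to\infty}\bP\big(X_j=X_0\text{ for some }k\le j\le L^2\big)=0$.
\end{proposition}

\begin{proof}
Fix $G$ and $x$, and write $\kappa=\kappa(x)\ge1$. Let $\alpha=1-L^{-2}$ and $g(y)=\sum_{j\ge0}\alpha^jP^j(x,y)/\deg(y)$. Then $g=\one_x/\deg(x)+\alpha Pg$, so Lemma~\ref{lem:level} applies. By reversibility,
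\begin{equation}\label{eq:bubble}
\frac1{\deg(x)}\sum_{j\ge0}(j+1)\alpha^jP^j(x,x)=\sum_y\deg(y)g(y)^2=\int_0^\infty2r\vol(S_r)\,dr .
\end{equation}
Since $\sum_y\deg(y)g(y)=L^2$, we have $\vol(S_r)\le L^2/r$. So the levels $r\le L^{-3}$ contribute at most $2/L$ to \eqref{eq:bubble}, and $\vol(S_r)\le L^5$ for all other levels.

Let $I_j=\{r>L^{-3}:2^j\le\vol(S_r)<2^{j+1}\}$. Lemma~\ref{lem:level} gives $|I_j|\le2\kappa^22^{-j}$. As $\vol(S_r)$ is non-increasing, every $r\in I_j$ satisfies
\[
r\le L^{-3}+\sum_{i\ge j}|I_i|\le L^{-3}+4\kappa^22^{-j}.
\]
Thus $I_j$ contributes at most $8\kappa^2(L^{-3}+4\kappa^22^{-j})$. Only $O(\log L)$ of the $I_j$ are non-empty, so \eqref{eq:bubble} is at most $C\kappa^4$. It follows that $\sum_{k\le j\le L^2}P^j(x,x)\le C\kappa^4\deg(x)/k$. The bias in $\bP$ has bounded second moment, so $\kappa(X_0)$ and $\deg(X_0)$ are tight under $\bP$. The claim follows.
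\end{proof}

\section{Limiting tree}\label{sec:T}

Fix $\beta\in(0,1)$. An added edge $\{x,y\}$ is \emph{red} if $|x-y|\ge n^{1-\beta}$. By \eqref{eq:p}, the mean number $b$ of red edges at a vertex tends to $\beta$. In $T$ we colour each long-range edge red independently with probability $\beta$, and we run the walk on $T$ in both directions of time. Whenever the value of $\beta$ is not specified, we take $\beta=\frac12$.

\subsection{Local convergence and ergodic averages}

A \emph{local observable} is a function that depends, for some fixed $k$, only on the isomorphism class of the coloured ball of radius $k$ around $X_0$ together with the path between times $-k$ and $k$. For such a function $F$ we write $F_i$ for its value after a time shift by $i$.

Reveal the ball of radius $k$ around $X_0$ in $G$ one vertex at a time. Since $\max p_{x,y}\to0$, the number of new added edges at a vertex is asymptotically Poisson$(1)$, and each is red with probability $\beta+o(1)$. By \eqref{eq:p}, whp none of them ends within torus distance $2k$ of a vertex seen earlier. So $G$ converges locally to $T$, with or without the bias. In particular $\bE F\to\bE_TF$ for local observables with $\sup_n\bE F^2<\infty$, and $\bP_T$ is invariant under time shifts.

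Passing to the limit in Proposition~\ref{prop:return} shows that the walk on $T$ returns to $o$ finitely often. Hence $R<\infty$ almost surely, and $\nu>0$.

\begin{lemma}\label{lem:LLN}
If $F$ is a local observable with $\sup_n\bE F^2<\infty$, then
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\,\sup_{t\ge k}\,\bE\Big|\frac1t\sum_{i=0}^{t-1}F_i-\bE_TF\Big|=0 .
\]
\end{lemma}

\begin{proof}
We first work on $T$. By Birkhoff's theorem, the forward and the backward averages of $F$ converge to the same limit, almost surely and in $L^1$. The past and the future are independent given $(T,X_0)$, so this limit is a function $\phi(T,X_0)$. By shift invariance, almost surely $\phi(T,y)=\phi(T,o)$ for all vertices $y$.

Let $y$ be a distant point of the root copy of $\Z^d$. Under the unbiased law, $(T,y)$ is distributed as $(T,o)$, and balls of a fixed radius around $o$ and $y$ are independent. Approximating the event $\{\phi\le a\}$ by events determined by a ball, we see that it is independent of itself. So $\phi$ is constant, and it equals $\bE_TF$.

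By local convergence, the average of $F$ in $G$ over a long fixed block of times is close to $\bE_TF$ in $L^1(\bP)$ for large $n$. Split $[0,t)$ into such blocks and one shorter block, and use stationarity.
\end{proof}

\subsection{Speed and entropy}

Call step $i$ \emph{clean} if it crosses a red edge that is crossed by no other step $j$ with $|j-i|\le L^{3/2}$. Let $O_t$ be the number of red edges crossed an odd number of times by the steps $0,\dots,t-1$.

\begin{lemma}\label{lem:speed}
If $t\asymp L$, then $O_t/t\to\beta\nu$ in $\bP$-probability. Also, there is $c>0$ such that
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\,\sup_{t\ge k}\,\bP\big(\text{fewer than $ct$ of the steps $0,\dots,t-1$ are clean}\big)=0 .
\]
\end{lemma}

\begin{proof}
Under $\bP_T$, step $0$ crosses a long-range edge $e$ with probability $1/(2d+1)$. A size-biased Poisson variable is one plus a Poisson variable. So, given this event, the two components of $T-e$ are independent unbiased copies of $T$. Let $R$ and $R'$ be their resistances to infinity from $X_0$ and $X_1$. A walk from $X_0$ never crosses $e$ with probability $1/(1+R)$, and similarly from $X_1$. Summing a geometric series, a walk from $X_1$ crosses $e$ an even number of times with probability $(1+R)/(1+R+R')$.

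It follows that $\nu$ is the probability that step $0$ is the first crossing of a long-range edge that is crossed an odd number of times in total. Likewise,
\[
\nu':=\frac1{2d+1}\EE\Big[\frac1{(1+R)(1+R')}\Big]>0
\]
is the probability that step $0$ is the only crossing of a long-range edge.

Let $F^{(k)}$ be the indicator that step $0$ crosses a red edge which is not crossed by the steps $-k,\dots,-1$ and is crossed an odd number of times by the steps $0,\dots,k$. By transience, $\bE_TF^{(k)}\to\beta\nu$ as $k\to\infty$. In $G$, let $B_k$ be the event that the edge of step $0$ is crossed by a step $j$ with $k<|j|\le L^{3/2}$. Proposition~\ref{prop:return} and reversibility give $\lim_k\limsup_n\bP(B_k)=0$. Counting each edge at its first crossing, we get
\[
\bE\Big|O_t-\sum_{i=0}^{t-1}F^{(k)}_i\Big|\le2k+t\,\bP(B_k).
\]
The first claim now follows from Lemma~\ref{lem:LLN}. Outside $B_k$, the indicator that step $0$ is clean agrees with a local observable whose mean on $T$ is at least $\beta\nu'$. So the second claim follows in the same way, with $c=\beta\nu'/2$.
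\end{proof}

Let $H^T_m=\bE_T[-\log P_T^m(o,X_m)]$. This sequence is finite and subadditive, so $\h=\inf_mH_m^T/m$ exists. A long-range edge that is crossed only once, and before time $m$ but not before time $0$, separates $o$ from $X_m$. Hence $\bE_T[\mathrm{dist}(o,X_m)]\ge\nu'm$. The Varopoulos--Carne bound~\cite[Section 13.2]{LyP} states that
\[
P_T^m(x,y)\le2\sqrt{\deg(y)/\deg(x)}\;e^{-\mathrm{dist}(x,y)^2/2m}.
\]
With Jensen's inequality it gives $\h\ge(\nu')^2/2>0$.

\begin{lemma}\label{lem:entupper}
If $t=t(n)\to\infty$, then $\bE\big(-\frac1t\log P^t(X_0,X_t)-\h\big)_+\to0$.
\end{lemma}

\begin{proof}
Fix $m$ and let $F=-\frac1m\log P^m(X_0,X_m)$. This is a local observable, and $0\le mF\le\sum_{i=0}^{m-1}\log\deg(X_i)$. For each residue class modulo $m$, cut the path at the times in that class and use the supermultiplicativity of transition probabilities. Averaging over the classes gives
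\[
-\log P^t(X_0,X_t)\le\sum_{i=0}^{t-1}F_i+\sum_{i\in[0,m)\cup[t-m,t)}\log\deg(X_i).
\]
Apply Lemma~\ref{lem:LLN}, and then let $m\to\infty$.
\end{proof}

\section{Mixing from a typical vertex}\label{sec:typical}

In this section, convergence in probability refers to $\bP$. For functions on $V$, the norm $\|\cdot\|_p$ is that of $L^p(\pi)$.

\subsection{Coupling}

In $L$ steps the walk may meet short cycles formed by short added edges. As in~\cite{BHSSS}, we therefore compare $G$ with a quasi-tree in which only the red edges lead to new copies.

Let $G_{\mathrm g}$ be $G$ without its red edges. The graph $T_n$ is built as in Definition~\ref{def:T}, with independent copies of $G_{\mathrm g}$ in place of $\Z^d$ and a Poisson$(b)$ number of new red edges at each vertex. We again bias by $\deg(o)/(2d+1)$. Independently of $T_n$ and of the walk on it, give the red edges i.i.d.\ \emph{labels} with law
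\[
\rho(\zeta):=b^{-1}p_{0,\zeta}\one_{|\zeta|\ge n^{1-\beta}}\le N^{-1+\beta},\qquad\zeta\in V .
\]
Define $\iota:T_n\to V$ as the identity on the root copy. If a copy is attached to a vertex $u$ by an edge with label $\zeta$, then $\iota$ sends its vertex $y$ to $\iota(u)+\zeta+y$.

The \emph{record} of a walk up to time $t$ consists of its steps and of the subgraph formed by all edges at $X_0,\dots,X_t$. In $G$ we use the law $\bP$ and translate so that $X_0=0$.

\begin{lemma}\label{lem:coupling}
Let $1\le t\le L^2$. There is a coupling under which, with probability at least $1-N^{-1+\beta+o(1)}$, the map $\iota$ is injective on the record in $T_n$ and sends it onto the record in $G$. In particular, the record in $G$ contains a cycle through a red edge with probability at most $N^{-1+\beta+o(1)}$.
\end{lemma}

\begin{proof}
Let $W$ be the number of vertices in the record in $T_n$. The number of vertices brought in by a newly visited vertex has bounded conditional second moment, so $\EE W^2\le Ct^2$. Two vertices of one copy have different images. For two vertices of different copies, the difference of the images contains an independent label, so the images coincide with conditional probability at most $N^{-1+\beta}$. Hence injectivity fails with probability at most $Ct^2N^{-1+\beta}$.

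Let $\omega$ be the injective image of a record, and let $A$ be its set of visited vertices. Deleting the red edges of $\omega$ recovers the division into copies, so $\omega$ determines the record in $T_n$ and its labels. We compare the probabilities of $\omega$ in the two models. The bias and the probabilities of the steps are the same. In both models each added edge $e$ of $\omega$ contributes one factor $p_e$.

The other factors come from absent pairs that meet $A$. Such a pair of length less than $n^{1-\beta}$ contributes $1-p_e$ exactly once in $G$, and at least once in $T_n$. The absence of further red edges contributes $e^{-b|A|}$ in $T_n$. In $G$ it contributes at least $\exp(-(b+N^{-1+\beta})|A|)$, since $1-p\ge e^{-p-p^2}$ for $p\le\frac12$. So the probability of $\omega$ in $G$ is at least $\exp(-(t+1)N^{-1+\beta})$ times its probability in $T_n$. This gives the coupling. The last claim holds because every red edge of $T_n$ is a cut edge.
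\end{proof}

For small $\delta>0$, call an added edge \emph{blue} if its length is at least $\delta n$. Let $a_t$ be the law of $X_t-X_0$ under $\bP$, and let $e_\xi(x)=e^{2\pi i\xi\cdot x/n}$.

\begin{lemma}\label{lem:macro}
Let $t/L\to s>0$, and let $I\subseteq[0,t)$ be an interval with $|I|\asymp L$. The following hold for all small fixed $\delta$, with $c>0$ independent of $\delta$.
\begin{enumerate}[(i)]
\item With probability at least $1-\delta^c-o(1)$, some step in $I$ crosses a blue edge that is crossed by no other step in $[0,t)$.
\item Uniformly in $z\in V$, we have $\sum_y|a_t(y+z)-a_t(y)|\le C_\delta|z|/n+2\delta^c+o(1)$.
\item For each fixed $\xi\in\Z^d$, we have $\bE\big|P^te_\xi(X_0)-e^{-s\psi(\xi)}e_\xi(X_0)\big|^2\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coupling} we may compute the law of the path in $T_n$, where we condition on the record without its labels. The displacement $\iota(X_t)$ is then the sum of $O_t$ independent labels and of a fixed vector of length at most $tn^{1-\beta}=o(n)$.

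By Lemma~\ref{lem:speed}, whp at least $cL$ steps in $I$ cross a red edge that no other step in $[0,t)$ crosses. By \eqref{eq:p}, each label has length at least $\delta n$ with probability at least $\log(1/\delta)/(2L)$. This proves (i).

For (ii), condition also on which labels have length at least $\delta n$. On the event in (i), the displacement has an independent summand whose law is proportional to $|\zeta|^{-d}\one_{|\zeta|\ge\delta n}$. A unit shift changes this law by at most $C_\delta/n$ in $\ell^1$. This proves (ii).

For (iii), convergence of Riemann sums gives
\[
\sum_\zeta\rho(\zeta)e_\xi(\zeta)=1-\frac{Z_n}b\sum_{|\zeta|\ge n^{1-\beta}}\frac{1-\cos(2\pi\xi\cdot\zeta/n)}{|\zeta|^d}=1-\frac{\psi(\xi)+o(1)}{\beta\nu L}.
\]
Since $O_t/L\to\beta\nu s$, we get $\bE[e_\xi(X_t-X_0)]\to\gamma:=e^{-s\psi(\xi)}$. By reversibility, the expectation in (iii) equals
\[
\bE[e_\xi(X_t-X_{-t})]-2\gamma\operatorname{Re}\bE[e_\xi(X_t-X_0)]+\gamma^2 .
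\]
Applying the last limit at times $2t$ and $t$ shows that this tends to $\gamma^2-2\gamma^2+\gamma^2=0$.
\end{proof}

\subsection{Entropy up to the entropic time}

\begin{proposition}\label{prop:entropy}
If $t/L\to s\in(0,s_*)$, then $-\frac1t\log P^t(X_0,X_t)\to\h$ in probability.
\end{proposition}

\begin{proof}
Let $H_j=\bE[-\log P^j(X_0,X_j)]$, which is the conditional entropy $H(X_j\mid G,X_0)$. In view of Lemma~\ref{lem:entupper}, it is enough to prove $\liminf H_t/t\ge\h$.

Fix $m$. For $m\le j\le t$, stationarity and the Markov property show that $H_j-H_{j-m}$ is the mutual information of $X_m$ and $X_j$ given $(G,X_0)$. By the data processing inequality it is non-increasing in $j$. Summing over $j=t,t-m,\dots$ gives
\begin{equation}\label{eq:increments}
H_t\ge\lfloor t/m\rfloor\big(H_m-H(X_m\mid G,X_0,X_t)\big).
\end{equation}
We have $H_m\to H_m^T\ge m\h$ as $n\to\infty$. So it remains to show that
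\begin{equation}\label{eq:guess}
\limsup_{n\to\infty}H(X_m\mid G,X_0,X_t)=o(m)\qquad\text{as }m\to\infty .
\end{equation}

Given $G$ and $X$, let $X'$ be a walk from $X_0$ conditioned to be at $X_t$ at time $t$. Let $\Gamma$ be the graph formed by the edges that $X$ or $X'$ crosses between times $0$ and $t$. Choose $\beta,\eps>0$ with $(\h+\eps)s<(1-\beta)d$. Relative to two independent walks from $X_0$, the pair $(X,X')$ has density $\one_{X_t=X'_t}/P^t(X_0,X_t)$. Two independent walks from $X_0$ make up one stationary walk of length $2t$. Hence, by Lemmas~\ref{lem:entupper} and~\ref{lem:coupling}, the probability that $\Gamma$ has a cycle through a red edge is at most
\[
\bP\big(P^t(X_0,X_t)<e^{-(\h+\eps)t}\big)+e^{(\h+\eps)t}N^{-1+\beta+o(1)}=o(1).
\]
Let $k=\lfloor\sqrt m\rfloor$. Let $\mathcal A$ be the event that $\Gamma$ has no such cycle and that one of the steps $m-k,\dots,m-1$ of $X$ is clean. By Lemma~\ref{lem:speed}, $\lim_m\limsup_n\bP(\mathcal A^c)=0$.

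For each of the two paths, list the red edges that it crosses an odd number of times, in order of first crossing. On $\mathcal A$ every red edge of $\Gamma$ is a cut edge of $\Gamma$. So both lists consist of the red edges separating $X_0$ from $X_t$ in $\Gamma$, in the same order. The edge of the clean step is among the first $m$ entries.

We now make a random guess for $X_m$, using only $G$ and $X'$. With probability $\frac12$, run a walk for $m$ steps from $X_0$. Otherwise, choose $j\in\{1,\dots,m\}$ and $i\in\{0,\dots,m-1\}$ uniformly, and run a walk for $i$ steps from a uniform endpoint of the $j$th edge in the list of $X'$ (or from $X_0$, if the list is shorter). Given $(G,X,X')$, the guess is correct with probability at least
\[
\frac12\prod_{i=0}^{m-1}\frac1{\deg(X_i)}\quad\text{always},\qquad\text{and}\qquad\frac1{4m^2}\prod_{i=m-k}^{m-1}\frac1{\deg(X_i)}\quad\text{on }\mathcal A .
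\]
By Gibbs' inequality, $H(X_m\mid G,X')$ is at most the mean of minus the logarithm of the probability of a correct guess. The paths $X$ and $X'$ are independent given $(G,X_0,X_t)$. Using Cauchy--Schwarz on $\mathcal A^c$, we conclude that
\[
H(X_m\mid G,X_0,X_t)=H(X_m\mid G,X')\le\log(4m^2)+Ck+Cm\,\bP(\mathcal A^c)^{1/2}.
\]
This proves \eqref{eq:guess}.
\end{proof}

\subsection{Crossing a blue edge}

\begin{proposition}\label{prop:UI}
Let $t/L\to s>s_*$ and let $f=P^t(X_0,\cdot)/\pi$. Then
\[
\lim_{A\to\infty}\limsup_{n\to\infty}\bE\,\|(f-A)_+\|_1=0 .
\]
\end{proposition}

\begin{proof}
Put $\sigma=\frac12\min\{s_*,s-s_*\}$ and $\eta=\sigma/(3s_*)$. Let $t_1=\lfloor(1-\eta/2)s_*L\rfloor$ and $t_2=t-\lfloor\sigma L\rfloor$, so that $t_2-t_1\asymp L$. Fix a small $\delta>0$. Call a path $\gamma$ of length $t$ \emph{good} if
\begin{enumerate}[(a)]
\item $P^{t_1}(\gamma_0,\gamma_{t_1})\le N^{-1+\eta}$,
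\item $P^{t-t_2}(\gamma_{t_2},\gamma_t)\le N^{-2\eta}$, and
\item some step in $[t_1,t_2)$ crosses a blue edge that $\gamma$ crosses at no other step.
\end{enumerate}
By Proposition~\ref{prop:entropy} and Lemma~\ref{lem:macro}(i), the path $X$ is good with probability at least $1-\delta^c-o(1)$. Let $\widetilde P(x,y)$ be the total probability of the good paths from $x$ to $y$. We claim that
\begin{equation}\label{eq:firstmoment}
\bE\Big[\frac{\widetilde P(X_0,X_t)}{\deg(X_t)}\Big]\le\frac{C_\delta}N .
\end{equation}
Given $G$ and $X$, let $X'$ be an independent walk from $X_0$. Then $\widetilde P(X_0,X_t)$ is the conditional probability that $X'$ is good and ends at $X_t$. We distinguish two cases, according to the position of the blue edge $e$ that witnesses (c) for $X'$.

\emph{Case 1: an endpoint of $e$ lies in $\{X_0,\dots,X_t\}$.} Then $X'_j=X_i$ for some $j\in[t_1,t_2]$ and $0\le i\le t$. By \eqref{eq:rev}, the probability that $X'$ satisfies (a) and $X'_j=X_i$ is at most $N^{-1+\eta}\deg(X_i)$. Given its path up to time $j$, the probability that $X'$ satisfies (b) and ends at $X_t$ is at most $N^{-2\eta}$. So this case contributes at most $Ct^2N^{-1-\eta}$ to \eqref{eq:firstmoment}.

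\emph{Case 2: no endpoint of $e$ lies in $\{X_0,\dots,X_t\}$.} By translation invariance take $X_0=0$. Suppose that $X'$ crosses $e$ from $u$ to $v$ at step $j$. Deleting $e$ changes neither the probability of the path $X$ nor the degrees of its endpoints. It can only increase the probabilities of the parts of $X'$ before and after step $j$. So this case contributes at most $\sum_{j,u,v}\EE[\one_{e\in G}\Theta_{j,u,v}(G-e)]$, where $e=\{u,v\}$, the sum is over $j<t$ and $|u-v|\ge\delta n$, and
\[
\Theta_{j,u,v}(G):=\frac{\deg(0)}{2d+1}\sum_yP^t(0,y)\,P^j(0,u)\,\frac{P^{t-j-1}(v,y)}{\deg(y)} .
\]
The graph $G-e$ is independent of the state of $e$. Therefore
\[
\EE[\one_{e\in G}\Theta_{j,u,v}(G-e)]\le\frac{p_e}{1-p_e}\,\EE[\Theta_{j,u,v}(G)]\le\frac{C_\delta}{NL}\,\EE[\Theta_{j,u,v}(G)] .
\]
By \eqref{eq:rev}, $\sum_{u,v}\Theta_{j,u,v}(G)\le\deg(0)/(2d+1)$. There are $O(L)$ values of $j$, so \eqref{eq:firstmoment} follows.

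Let $B=\{y:\widetilde P(X_0,y)>A\pi(y)\}$. Then $\pi(y)\min\{f(y),A\}\ge\widetilde P(X_0,y)$ for $y\notin B$. Hence
\[
\bE\|(f-A)_+\|_1=1-\bE\|\min\{f,A\}\|_1\le\bP(X\text{ is not good})+\bP(X_t\in B).
\]
Whp $\vol(V)\le CN$, so \eqref{eq:firstmoment} and Markov's inequality bound the right-hand side by $\delta^c+C_\delta/A+o(1)$. Let $n\to\infty$, then $A\to\infty$, and then $\delta\to0$.
\end{proof}

\subsection{Smoothing a bounded density}

Let $\Pi$ be the operator that replaces a function by its uniform average on each box. The next lemma also takes care of the parity of the walk.

\begin{lemma}\label{lem:box}
If $k=k(n)\to\infty$, then $\sup_{0\le f\le1}\|P^kf-\Pi P^kf\|_1\to0$ in probability.
\end{lemma}

\begin{proof}
For $S,S'\subseteq V$, say that a directed edge $(y,z)$ is \emph{cut} if $\one_{S'}(y)\ne\one_S(z)$, and let $\mathrm{cut}(S,S')$ be the number of such edges. Put
\[
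\mathrm{dev}(S):=\sum_z|\one_S(z)-\Pi\one_S(z)|\le2\sum_Q\min\{|Q\cap S|,|Q\setminus S|\}.
\]
We first show that for every $\eps>0$ there is $\eta>0$ such that whp, for all $S$ and $S'$,
\begin{equation}\label{eq:cut}
\mathrm{cut}(S,S')\le\eta N\quad\Longrightarrow\quad\mathrm{dev}(S)\le\eps N .
\end{equation}
If $y$ is at distance at least $n^{15/16}$ from a box $Q$, then $p_{y,z}$ varies by a factor of at most $2$ over $z\in Q$. By \eqref{eq:p}, the sum of $\min_{z\in Q}p_{y,z}$ over these $y$ is at least a constant. Whatever the value of $\one_{S'}(y)$, it differs from $\one_S(z)$ for at least $\min\{|Q\cap S|,|Q\setminus S|\}$ vertices $z\in Q$. So the number of added edges that are cut in some direction has mean at least $c\,\mathrm{dev}(S)$. It is a sum of independent indicators. If $\mathrm{dev}(S)>\eps N$, it is therefore below $c\eps N/2$ with probability at most $e^{-c\eps N/8}$.

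The bipartite double cover of the torus has at most two components. So the set of directed lattice edges that are cut determines $(S,S')$ up to four choices. Hence at most $4\sum_{i\le\eta N}\binom{2dN}i$ pairs can violate \eqref{eq:cut}. For small $\eta$, a union bound over these pairs proves \eqref{eq:cut}.

Now let $g=P^kf$. Since $\lambda^{2k}(1-\lambda^2)\le1/k$ on $[-1,1]$, the spectral theorem gives
\[
\sum_{y,z}\pi(y)P(y,z)\big(g(z)-Pg(y)\big)^2=\|g\|_2^2-\|Pg\|_2^2\le1/k .
\]
By Cauchy--Schwarz, $\int_0^1\mathrm{cut}(\{g>r\},\{Pg>r\})\,dr\le\vol(V)/\sqrt k$. With \eqref{eq:cut}, this shows that whp, for all $f$,
\[
\frac1N\sum_z|g(z)-\Pi g(z)|\le\frac1N\int_0^1\mathrm{dev}(\{g>r\})\,dr\le\eps+\frac C{\eta\sqrt k}.
\]
As $N^{-1}\sum_z\deg(z)^2$ is tight, Cauchy--Schwarz turns this into convergence in $L^1(\pi)$.
\end{proof}

Define the annealed transition operator by $\bar P_kg(x)=\sum_za_k(z)g(x+z)$. If $k/L$ has a positive finite limit, then Lemma~\ref{lem:macro}(ii) gives
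\begin{equation}\label{eq:equicont}
\lim_{\eta\to0}\limsup_{n\to\infty}\,\sup_{0\le g\le1}\,\max_{|x-y|\le\eta n}|\bar P_kg(x)-\bar P_kg(y)|=0 .
\end{equation}

\begin{lemma}\label{lem:smooth}
If $k/L$ has a positive finite limit, then $\sup_{0\le f\le1}\|P^{2k}f-\bar P_k\Pi P^kf\|_1\to0$ in probability.
\end{lemma}

\begin{proof}
All error terms below tend to $0$ in probability, uniformly in $f$. Let $g=\Pi P^kf$. By Lemma~\ref{lem:box}, $\|P^{2k}f-P^kg\|_1=o(1)$, and $P^{2k}f$ is within $o(1)$ of a function that is constant on boxes. By \eqref{eq:equicont}, $\bar P_kg$ is uniformly within $o(1)$ of such a function. It is therefore enough to show that
\begin{equation}\label{eq:test}
\langle\phi,P^kg\rangle_\pi-\langle\phi,\bar P_kg\rangle_\pi=o(1)
\end{equation}
uniformly over functions $\phi$ and $g$ that are constant on boxes and bounded by $1$ in modulus.

For boxes $Q,Q'$ put
\[
\Phi(Q,Q'):=\frac1{(2d+1)N}\sum_{x\in Q}\deg(x)P^k(x,Q').
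\]
By translation invariance, $\EE\Phi(Q,Q')=N^{-1}\sum_{x\in Q}\bar P_k\one_{Q'}(x)$. Changing the pair $\{u,v\}$ does not affect the walk until it visits $u$ or $v$. So Lemma~\ref{lem:conc} applies with $\mu$ uniform, $K=N$ and $q=2$. It gives
\[
\sum_{Q,Q'}\EE|\Phi(Q,Q')-\EE\Phi(Q,Q')|\le N^{1/4}\cdot CL^4N^{-1/2}=o(1).
\]
By \eqref{eq:equi}, the first term of \eqref{eq:test} is thus $N^{-1}\sum_x\phi(x)\bar P_kg(x)+o(1)$. By \eqref{eq:equi} and \eqref{eq:equicont}, so is the second.
\end{proof}

\subsection{Concluding the proof of Proposition~\ref{prop:typical}}

\begin{proof}[Proof of Proposition~\ref{prop:typical}]
It suffices to treat $D_t(X_0)$ under $\bP$.

Let $s<s_*$, and choose $\eps>0$ with $(\h+\eps)s<d$. The set $B=\{y:P^t(X_0,y)\ge e^{-(\h+\eps)t}\}$ has at most $N^{1-c}$ elements, so $\pi(B)\le\Delta N^{-c}\to0$. By Lemma~\ref{lem:entupper}, $P^t(X_0,B)\to1$. Hence $D_t(X_0)\to1$.

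Let $s>s_*$ and $\eps>0$. Write $t=t'+2k$ with $t'/L\to s'\in(s_*,s)$. Let $f$ and $f'$ be the densities of $P^t(X_0,\cdot)$ and $P^{t'}(X_0,\cdot)$ with respect to $\pi$. By reversibility, $f=P^{2k}f'$. By Proposition~\ref{prop:UI}, there is a constant $A$ such that $\|(f'-A)_+\|_1\le\eps$ with probability at least $1-\eps$. Apply Lemma~\ref{lem:smooth} to $\min\{f',A\}/A$. With probability at least $1-\eps-o(1)$ we obtain
\[
\|f-F\|_1\le2\eps\qquad\text{for some }F=\bar P_kg\text{ with }0\le g\le A .
\]

Let $\chi$ be a Fej\'er kernel on $\T^d$. It is an even non-negative trigonometric polynomial with integral $1$. Put
\[
\mathcal Ku(y):=\sum_z\pi(z)u(z)\chi\Big(\frac{y-z}n\Big).
\]
By \eqref{eq:equi}, $\mathcal K$ has norm $1+o(1)$ on $L^1(\pi)$. Fix the order of $\chi$ large enough in terms of $\eps$ and $A$. Then $\|\chi*q_s-q_s\|_{L^1(\T^d)}\le\eps$, and by \eqref{eq:equi} and \eqref{eq:equicont} whp $\|\mathcal KF-F\|_\infty\le\eps$ for all $F$ as above. Consequently $\|f-\mathcal Kf\|_1\le5\eps+o(1)$.

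The kernel $\chi$ has finitely many Fourier modes. So Lemma~\ref{lem:macro}(iii) gives, uniformly in $y$,
\[
\mathcal Kf(y)=\sum_zP^t(X_0,z)\chi\Big(\frac{y-z}n\Big)=(\chi*q_s)\Big(\frac{y-X_0}n\Big)+o(1).
\]
Using \eqref{eq:equi} again, $\|\mathcal Kf-1\|_1\to\|\chi*q_s-1\|_{L^1(\T^d)}$. Altogether, with probability at least $1-\eps-o(1)$, the quantity $2D_t(X_0)=\|f-1\|_1$ is within $7\eps$ of $\|q_s-1\|_{L^1(\T^d)}=2\Psi(s)$. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{Hitting a nice vertex}\label{sec:hit}

Here we prove Proposition~\ref{prop:hit}. Fix $s>s_*$ and $\eps>0$, and put
\[
t=\lfloor sL\rfloor,\qquad m=\lceil\log L\rceil,\qquad K=L^{10},\qquad\beta=\tfrac12 .
\]
Let $\varphi:\mathbb R\to[0,1]$ be a Lipschitz function that equals $1$ below $\Psi(s)+\eps/2$ and $0$ above $\Psi(s)+\eps$. Then $\varphi(D_t(y))\le\one_{y\in\Vnice}$.

\subsection{Exploration}

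Fix a vertex $x$ and start with $U=\{x\}$. Reveal the states of all pairs that meet $U$. Then look for a vertex $a\notin U$ such that
\begin{enumerate}[(1)]
\item $\qP_x(X_{\tau_{V\setminus U}}=a)>1/K$, or
\item $a$ has at least $2C_0$ edges to $U$, where $C_0$ is the constant of Lemma~\ref{lem:sets}.
\end{enumerate}
Both conditions depend only on revealed pairs. Add to $U$ the first such vertex in some fixed order, and repeat. Stop when there is no such vertex, or when $|U|=M$.

Let $\mathcal F$ be the outcome of the exploration, and let $\mu$ be the exit distribution from the final set $U$ of the walk started at $x$. Given $\mathcal F$, the pairs that do not meet $U$ keep their original independent laws. Call the outcome \emph{regular} if $|U|<M$ and no vertex has more than $L$ revealed edges. For a regular outcome, $\mu$ has atoms at most $1/K$, and every vertex outside $U$ has fewer than $2C_0$ edges to $U$.

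\begin{lemma}\label{lem:regular}
Whp the outcome is regular for every $x$.
\end{lemma}

\begin{proof}
Assume that $\Delta\le L$ and that (i)--(iii) of Lemma~\ref{lem:sets} hold. A vertex added by rule (1) is visited before the exit from the final set $U$ with probability more than $1/K$. By Proposition~\ref{prop:exit}, there are at most $CK\ttrap\le CL^{12}$ such vertices. A vertex added by rule (2) has degree at least $2C_0$. Since $U$ is connected, there are at most $\vol(U)/(2C_0)\le(|U|+L)/2$ of these. It follows that $|U|\le CL^{12}<M$.
\end{proof}

\subsection{Leaving along a new red edge}

\begin{lemma}\label{lem:annealed}
There is $c_1>0$ such that, for every regular outcome and every $a\notin U$,
\[
\EE\Big[\qE_a\big[\varphi(D_t(X_{m+1}))\big]\,\Big|\,\mathcal F\Big]\ge c_1 .
\]
\end{lemma}

\begin{proof}
We condition on $\mathcal F$ throughout. All error terms are uniform in $\mathcal F$ and $a$. With probability bounded away from $0$, the vertex $a$ has exactly one added edge to $V\setminus U$, and this edge is red. Condition on this event too, and let $z$ be the other endpoint of the edge. Then $\deg(a)\le2C_0+2d+1$, and the law of $z$ has atoms at most $N^{-1/2}$.

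Let $G^\circ$ be obtained from $G$ by resampling all pairs that meet $U\cup\{a\}$. Then $G^\circ$ has the unconditioned law $\PP$ and is independent of $z$. Let $W$ consist of $U\cup\{a\}$, the neighbours of $U\cup\{a\}$ in $G^\circ$, and the neighbours of $U$ in $G$. This set is determined by $\mathcal F$ and $G^\circ$, and whp its volume in $G^\circ$ is at most $L^{18}$. A vertex outside $W\cup\{z\}$ has the same edges in both graphs. If $z\notin W$, then $z$ has the same edges apart from $\{a,z\}$.

Let $X^\circ$ be a walk on $G^\circ$ from $z$, and let $D^\circ_t$ denote the distance from equilibrium in $G^\circ$. Up to a translation, $(G^\circ,X^\circ)$ is an unbiased copy of $G$ with a walk from $0$. We have the following facts.
\begin{itemize}
\item By \eqref{eq:rev}, the walk $X^\circ$ visits $W$ by time $m+t$ with probability at most $N^{-1/2}(m+t+1)L^{18}+o(1)=o(1)$.
\item By Proposition~\ref{prop:return}, it visits $z$ during $[m,m+t]$ with probability $o(1)$.
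\item By Proposition~\ref{prop:typical} and the stationarity of $\bP$, we have $D^\circ_t(X^\circ_m)\to\Psi(s)$ in probability.
\item By local convergence, the transience of $T$ and Proposition~\ref{prop:return}, the walk avoids $z$ during $[1,m]$ with probability bounded away from $0$.
\end{itemize}
By the first two facts and the Markov property, the walks from $X^\circ_m$ on $G$ and on $G^\circ$ can be coupled for $t$ steps, with a quenched probability of failure that tends to $0$ in probability. The invariant distributions of the two graphs are also within $o(1)$ of each other. So the third fact gives $\varphi(D_t(X_m^\circ))=1$ whp.

Thus, with probability bounded away from $0$, the path $(X^\circ_i)_{0\le i\le m}$ avoids $W$, does not return to $z$, and ends at a vertex where $\varphi(D_t(\cdot))=1$. The probability of such a path in $G$ is at least half of its probability in $G^\circ$, since only the first step is affected. Finally, the walk on $G$ steps from $a$ to $z$ with probability at least $1/(2C_0+2d+1)$.
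\end{proof}

\subsection{Concluding the proof of Proposition~\ref{prop:hit}}

\begin{proof}[Proof of Proposition~\ref{prop:hit}]
Fix $x$, condition on a regular outcome, and let $\Phi=\qE_\mu[\varphi(D_t(X_{m+1}))]$. By Lemma~\ref{lem:annealed}, $\EE[\Phi\mid\mathcal F]\ge c_1$.

Changing the state of a pair $\{u,v\}$ moves $\pi$ by $O(1/N)$ in total variation. Hence it changes $D_t(y)$ by at most $\qP_y(\tau_{\{u,v\}}\le t)+C/N$. It follows that $\Phi$ satisfies the hypothesis of Lemma~\ref{lem:conc}, with time horizon $t+m+1$. Take $q=L$ in that lemma. Under the conditional law $\|\Delta^2\|_q\le CL^2$, so
\[
\big\|\Phi-\EE[\Phi\mid\mathcal F]\big\|_q\le CL^{1/2}\cdot L^2\cdot L^{-5}\cdot L^2=CL^{-1/2}.
\]
By Markov's inequality, $\PP(\Phi<c_1/2\mid\mathcal F)\le(CL^{-1/2})^L=o(1/N)$.

Take a union bound over $x$ and use Lemma~\ref{lem:regular}. Whp, from every $x$, the walk is in $\Vnice$ at time $\tau_{V\setminus U}+m+1$ with probability at least $c_1/2$. By Proposition~\ref{prop:exit}, this time has mean at most $C\ttrap$. Hence $\qP_x(\tau_{\Vnice}\le C'\ttrap)\ge c_1/4$ for every $x$. Iterating this bound with the Markov property proves the proposition.
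\end{proof}

\section{Proofs of the remaining results}\label{sec:conclusion}

\subsection{Lower bounds}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Choose $\xi\ne0$ with $\psi(\xi)=\psi_*$, and let $t=\lfloor L\rfloor$. Lemma~\ref{lem:macro}(iii) gives $\|P^te_\xi\|_{L^2(\pi)}\to e^{-\psi_*}$ in probability, and \eqref{eq:equi} gives $\pi(e_\xi)\to0$. Since $\|P^te_\xi\|_{L^2(\pi)}\le(\lambda^*)^t+|\pi(e_\xi)|$, we obtain $1-\lambda^*\le-\log\lambda^*\le(\psi_*+o(1))/L$.

Now let $d=1$. We use the `deserts' pointed out in~\cite{BHSSS}. Take $\lfloor n^{3/4}/2\rfloor$ intervals of $\ell=\lfloor L/4\rfloor$ vertices, at mutual distance at least $n^{1/4}$. Let $A_i$ be the event that no added edge meets the $i$th interval. Then $\PP(A_i)\ge e^{-2\ell}\ge n^{-1/2}$. For $i\ne j$ the two events share only the pairs between the two intervals, so $\PP(A_i\cap A_j)=(1+O(\ell^2n^{-1/4}))\PP(A_i)\PP(A_j)$. By Chebyshev's inequality, whp some $A_i$ holds.

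The corresponding interval has stationary measure $o(1)$. By Kolmogorov's maximal inequality, the walk from its centre $x$ leaves it by time $t$ with probability at most $Ct/\ell^2$. So $D_t(x)\ge1-Ct/\ell^2-o(1)$, which bounds $\tmix(\theta)$ from below. The tent function on the interval has Rayleigh quotient $O(\ell^{-2})$, which bounds $\trel$ from below.
\end{proof}

\subsection{Properties of the profile}

\begin{proof}[Proof of Lemma~\ref{lem:Psi}]
The L\'evy measure is infinite and absolutely continuous, so $Y_s$ has a density. We have $Y_r\to0$ in probability as $r\to0$. This gives $\Psi(0+)=1$. It also gives $q_s*q_r\to q_s$ in $L^1$, so $s\mapsto q_s$ is continuous in $L^1$ on $(0,\infty)$ and $\Psi$ is continuous.

The L\'evy measure dominates a positive multiple of Lebesgue measure. Hence $\Psi(s)<1$ and $\Psi(s+r)\le e^{-cr}\Psi(s)$. Also $2\Psi(s)\ge e^{-s\psi(\xi)}>0$ for $\xi\ne0$. So $\Psi$ is strictly decreasing and tends to $0$.

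Clearly $\psi(\xi)>0$ for $\xi\ne0$. By scaling and the Riemann--Lebesgue lemma, each dyadic annulus $\{r\le|u|<2r\}$ with $C/|\xi|\le r\le\frac14$ contributes at least a constant to $\psi(\xi)$. Thus $\psi(\xi)\ge c\log|\xi|$, and $\psi_*$ is attained and positive. For large $s$, Parseval's identity gives $4\Psi(s)^2\le\sum_{\xi\ne0}e^{-2s\psi(\xi)}\le Ce^{-2s\psi_*}$. For bounded $s$ the estimate is trivial.
\end{proof}

\subsection{Dependence on the dimension}

In this subsection $d\to\infty$, and all constants are absolute.

\begin{lemma}\label{lem:larged}
We have $\nu\sim1/(2d)$ and $\h\ge c$. In particular $s_*=O(d)$.
\end{lemma}

\begin{proof}
By Rayleigh's monotonicity principle, $R$ is at most the resistance from $0$ to infinity in $\Z^d$, which is $O(1/d)$. This gives the first claim.

Call $z\in\Z^d$ \emph{wide} if it has at least $d/10$ non-zero coordinates. Under $\bP_T$, let $E$ be the event that, for some $j\in[d,2d]$, the following all hold. Steps $0$ and $j+1$ cross long-range edges, these edges are crossed at no other time, and steps $1,\dots,j$ are lattice steps with a wide total displacement. We show that $\bP_T(E)\ge c/d$.

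Step $0$ crosses a long-range edge with probability $1/(2d+1)$. Condition on this, and fix a lattice path $\gamma_0=X_1,\gamma_1,\dots,\gamma_j$ with $\gamma_j\ne\gamma_0$. Let $(N_y)$ be the independent Poisson$(1)$ numbers of further long-range edges at the vertices of this copy. The walk follows $\gamma$ and then takes a long-range edge with probability
\[
\EE\Big[N_{\gamma_j}\prod_{i=0}^j\frac1{2d+N_{\gamma_i}+\one_{\gamma_i=\gamma_0}}\Big]=\EE\Big[\prod_{i=0}^j\frac1{2d+N_{\gamma_i}+\one_{\gamma_i\in\{\gamma_0,\gamma_j\}}}\Big]\ge(2d+2)^{-j-1},
\]
by size-biasing and Jensen's inequality. For a uniform lattice path of length $j\in[d,2d]$, the number of coordinates used exactly once is at most $d$ and has mean $j(1-1/d)^{j-1}\ge d/4$. So at least $(2d)^j/10$ paths have a wide displacement. Summing over these paths and over $j$ gives probability at least $c$. Since all resistances to infinity are $O(1/d)$, with conditional probability $1-o(1)$ neither long-range edge is crossed at another time. This proves $\bP_T(E)\ge c/d$.

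The walk on $T$ watched on one copy of $\Z^d$ is a killed simple random walk. So its probability of ever reaching a given vertex of the same copy, at a wide displacement $z$, is at most
\[
\int_0^\infty\prod_{i=1}^du_{r/d}(z_i)\,dr\le Cd\,2^{-d/10}\le e^{-cd}.
\]
Here $u_r$ is the heat kernel of the rate-one walk on $\Z$, which satisfies $u_r(k)\le\min\{\frac12,Cr^{-1/2}\}$ for $k\ne0$. We used three of the non-zero coordinates to make the integral converge.

Consider the times $i\in[0,m-2d-2]$ at which the shifted event $E$ occurs. Every path from $o$ to $X_m$ passes, in order, through the two ends of each of the corresponding lattice stretches. By the strong Markov property, $-\log P_T^m(o,X_m)$ is at least $cd$ times the number of such $i$. Taking expectations and letting $m\to\infty$ gives $\h\ge cd\,\bP_T(E)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Let $\ell=\log d$ and $s=A\ell^3/\nu$, where $A>0$ is fixed. By Lemma~\ref{lem:larged}, it is enough to show that $\Psi(s)\to0$ if $A>\pi^{-2}$ and $\Psi(s)\to1$ if $A<\pi^{-2}$. We start from the identity
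\[
c_d|u|^{-d}=\int_0^\infty\prod_{i=1}^d\Big(\frac r2e^{-r|u_i|}\Big)\frac{dr}r .
\]
It shows that $Y_s$ is a sum of jumps indexed by the points $r$ of a Poisson process $\mathcal R$ with intensity $A\ell^3(1-e^{-r/2})^d\,dr/r$. Given $\mathcal R$, the jumps are independent. The coordinates of the jump indexed by $r$ are i.i.d., with density proportional to $e^{-r|u|}$ on $[-\frac12,\frac12)$ and Fourier coefficients
\[
\phi_r(k)=\frac{r^2}{r^2+4\pi^2k^2}\cdot\frac{1-(-1)^ke^{-r/2}}{1-e^{-r/2}} .
\]
So, given $\mathcal R$, the coordinates of $Y_s$ are i.i.d., with Fourier coefficients $\phi(k)=\prod_{r\in\mathcal R}\phi_r(k)$.

With probability tending to $1$, the process $\mathcal R$ has no point in $(0,\ell]$ and has a point $r_0\in[3\ell,4\ell]$. The sum of $r^{-2}$ over its points $r>\ell$ has variance $O(1/\ell)$ and mean
\[
A\ell\int_1^\infty(1-d^{-x/2})^dx^{-3}\,dx\sim A\ell\int_2^\infty x^{-3}\,dx=\frac{A\ell}8 .
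\]
Uniformly in $r\ge\ell$ we have $-\log\phi_r(1)=(1+o(1))4\pi^2r^{-2}$. Therefore, in probability,
\[
\phi(1)=d^{-\pi^2A/2+o(1)} .
\]

Suppose that $A>\pi^{-2}$. For $k\ne0$ and every $r$ we have $0<\phi_r(k)\le\phi_r(1)\frac{r^2+4\pi^2}{r^2+4\pi^2k^2}$. Keeping the last factor only for $r=r_0$ gives $\sum_{k\ne0}\phi(k)^2\le C\ell\,\phi(1)^2=o(1/d)$. The squared $L^2$ distance between the conditional density of $Y_s$ and $1$ is
\[
\Big(1+\sum_{k\ne0}\phi(k)^2\Big)^d-1=o(1).
\]
By the convexity of total variation distance, $\Psi(s)\to0$.

Suppose that $A<\pi^{-2}$. Then for some $\eta>0$ we have $\phi(1)\ge2d^{-1/2+\eta}$ with probability tending to $1$. Consider the statistic $d^{-1}\sum_i\cos(2\pi u_i)$. Under the conditional law of $Y_s$ it has mean $\phi(1)$, and under the uniform law it has mean $0$. In both cases its variance is at most $1/d$. So the event that it exceeds $d^{-1/2+\eta}$ has probability tending to $1$ for $Y_s$ and to $0$ for the uniform law. Hence $\Psi(s)\to1$.
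\end{proof}

\end{document}
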